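\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\uz}{\underline z}
\newcommand{\uX}{\underline X}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf Radial symmetry and its failure for a doubly critical Schr\"odinger system with repulsive coupling}
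\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the doubly critical Schr\"odinger system
$$\begin{cases}-\Delta u-\frac{\la_1}{|x|^2}u=u^{2^*-1}+\nu\al u^{\al-1}v^\bb,\\
-\Delta v-\frac{\la_2}{|x|^2}v=v^{2^*-1}+\nu\bb u^{\al}v^{\bb-1},\end{cases}\qquad u,v\ge0\ \hbox{ in }\RN\setminus\{0\},$$
where $N=3,4$, $0<\la_i<\frac{(N-2)^2}{4}$, $\al,\bb>1$ and $\al+\bb=2^*$. For $\nu<0$ the moving planes method does not apply. We prove that radial symmetry survives a weak repulsion if and only if $\min\{\al,\bb\}\ge2$. In that case, which includes the cubic system in $\R^4$, all solutions are radial when $|\nu|$ is small. Nothing is assumed about their energy or their behavior at $0$ and $\infty$, and the result extends to any number of components with small couplings of mixed signs. If $\min\{\al,\bb\}<2$, non-radial solutions of finite energy exist for every small $\nu<0$. The symmetry proof combines a factorization of the boundary term in the Pohozaev identity with an induction on scales, and it needs no bound on the number of bubbles.
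\end{abstract}

\section{Introduction}

Two interacting Bose--Einstein condensates, or two beams in a Kerr medium, are modelled by the Gross--Pitaevskii equations
$$i\partial_t\Phi_j+\Delta\Phi_j-V_j(x)\Phi_j+|\Phi_j|^2\Phi_j+2\nu|\Phi_k|^2\Phi_j=0,\qquad\{j,k\}=\{1,2\}.$$
The two states attract each other when $\nu>0$ and repel each other when $\nu<0$. In $\R^4$, with inverse square potentials, the stationary states solve the case $\al=\bb=2$ of the system
\begin{equation}\label{sys}
\begin{cases}-\Delta u-\frac{\la_1}{|x|^2}u=u^{2^*-1}+\nu\al u^{\al-1}v^\bb,& x\in\RN\setminus\{0\},\\
-\Delta v-\frac{\la_2}{|x|^2}v=v^{2^*-1}+\nu\bb u^{\al}v^{\bb-1},& x\in\RN\setminus\{0\}.\end{cases}
\end{equation}
Here $2^*=\frac{2N}{N-2}$, $\Lambda_N=\frac{(N-2)^2}4$, and
\begin{equation}\label{par}
\la_1,\la_2\in(0,\Lambda_N),\qquad\al>1,\quad\bb>1,\quad\al+\bb=2^*.
\end{equation}
A {\it solution} always means a solution whose components are nonnegative and belong to $C^2(\RN\setminus\{0\})$. It has {\it finite energy} if the components belong to $D^{1,2}(\RN)$. We write
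$$a=\frac{N-2}2,\qquad q=2^*-1.$$

For a single equation the following results are classical, and we shall use both.
\begin{itemize}
\item[(A)] (Caffarelli, Gidas and Spruck \cite{CGS}) Every positive $C^2$ solution of $-\Delta z=z^q$ in $\RN$ is a bubble, that is, $z=c\,(\ell^2+|x-\xi|^2)^{-a}$ for some $c,\ell>0$ and $\xi\in\RN$.
\item[(B)] (Jin, Li and Xu \cite{JLX}) If $0<\la<\Lambda_N$, every positive $C^2$ solution of $-\Delta z-\la|x|^{-2}z=z^q$ in $\RN\setminus\{0\}$ is radially symmetric.
\end{itemize}
Terracini \cite{T} had shown that the finite energy solutions in (B) are the dilations of one function, which minimizes the corresponding Sobolev quotient.

System \eqref{sys} was studied by Chen and Zou \cite{CZ}. For $\nu>0$ they constructed ground states in wide ranges of the parameters. They also proved, by moving planes, that positive finite energy solutions are radial when $\nu>0$ and $\al,\bb\ge2$; the last condition forces $N=3$ or $N=4$. Esposito, L\'opez-Soriano and Sciunzi \cite{ELS} treated general exponents and classified the positive finite energy solutions when $\la_1=\la_2$. For singular solutions of the attractive system without potentials, see \cite{CL,CYY}. All these symmetry results depend on the system being cooperative.

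For $\nu<0$, it is shown in \cite{CZ} that the infimum of the energy on the Nehari set is not attained. When $\la_1=\la_2=0$, the work on the repulsive system has concentrated on non-radial solutions \cite{GLW,GGT,CP,CMP}. In particular, for the cubic system in $\R^4$ and every small $\nu<0$, Chen, Medina and Pistoia \cite{CMP} found solutions in which one component concentrates at the vertices of a polygon. We know of no earlier result giving the symmetry of all solutions of \eqref{sys} for some $\nu<0$. {\it Our aim is to decide whether symmetry extends across $\nu=0$.} In dimensions three and four the answer depends only on the exponents.

\begin{theorem}\label{th1}
Assume that $N=3$ or $N=4$ and that \eqref{par} holds.
\begin{itemize}
\item[(1)] If $\min\{\al,\bb\}\ge2$, there exist $\nu_0,C>0$ such that, for $|\nu|\le\nu_0$, every solution of \eqref{sys} is radially symmetric about the origin and satisfies $u+v\le C|x|^{-a}$. Each component either vanishes identically or is positive and strictly decreasing in $|x|$.
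\item[(2)] If $\min\{\al,\bb\}<2$, there exists $\nu_1>0$ such that, for every $\nu\in(-\nu_1,0)$, \eqref{sys} has a finite energy solution with $u\not\equiv0$ and $v\not\equiv0$ which is not radially symmetric.
\end{itemize}
\end{theorem}

Together with \cite[Theorem 1.4]{CZ}, part (1) gives the symmetry of all positive finite energy solutions for every $\nu\ge-\nu_0$. It is a special case of a theorem on $m$ components. For $U=(u_1,\dots,u_m)$ put $w=u_1+\dots+u_m$, and consider
\begin{equation}\label{gen}
-\Delta u_i-\frac{\la_i}{|x|^2}u_i=u_i^q+\partial_iF(U),\qquad x\in\RN\setminus\{0\},\quad i=1,\dots,m,
\end{equation}
under the following condition.
\begin{itemize}
\item[$({\bf F})$] $F\in C^2([0,\infty)^m)$ is homogeneous of degree $2^*$, $\partial_iF=0$ on $\{u_i=0\}$, and $|\partial_i\partial_jF(U)|\le\ka w^{q-1}$ for all $i,j$.
\end{itemize}

\begin{theorem}\label{th2}
Assume that $N=3$ or $N=4$ and $\la_1,\dots,\la_m\in(0,\Lambda_N)$. There exist $\ka_0,C>0$, depending only on $N$, $m$ and the $\la_i$, with the following property. If $({\bf F})$ holds with $\ka\le\ka_0$, then every solution of \eqref{gen} is radially symmetric and satisfies $w\le C|x|^{-a}$. Each $u_i$ either vanishes identically or is positive and strictly decreasing in $|x|$.
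\end{theorem}

If $\al,\bb\ge2$, then $F=\nu u^\al v^\bb$ satisfies $({\bf F})$ with $\ka=12|\nu|$, so Theorem \ref{th1}-(1) follows. Theorem \ref{th2} also covers the cubic systems with $F=\sum_{i<j}\nu_{ij}u_i^2u_j^2$ and small $\nu_{ij}$ of arbitrary signs.

The last result shows that some restriction on $\nu$ is necessary, and that $\nu_0$ must tend to zero with the Hardy coefficients.

\begin{theorem}\label{th3}
Assume that $N=3$ or $N=4$, $\la_1=\la_2=\la\in(0,\Lambda_N)$ and $\al=\bb=2^*/2$. Put
$$s=a\sqrt{1+\frac{N-1}{\Lambda_N-\la}},\qquad\sigma_*=\frac{s(s+1)}{a(a+1)},\qquad\nu_*=\frac2{2^*}\,\frac{q-\sigma_*}{1+\sigma_*}.$$
Then $\nu_*<0$, $\nu_*\to0$ as $\la\to0$, and \eqref{sys} has positive non-radial solutions of finite energy for values of $\nu$ arbitrarily close to $\nu_*$.
\end{theorem}

\begin{remark}\rm
(1) Theorem \ref{th1}-(1) is not empty. For small $|\nu|$, the implicit function theorem gives a positive finite energy solution in the class of radial functions invariant under the Kelvin transform.

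(2) The number $\nu_0$ comes from a compactness argument. We do not know whether $\nu_*$ is the exact threshold, and we prove nothing for $N\ge5$. In Theorem \ref{th1}-(2), the component with the smaller exponent is not claimed to be strictly positive.
\end{remark}

The heart of Theorem \ref{th2} is the bound $w\le C|x|^{-a}$. That a Pohozaev identity and a favorable potential can prevent blow-up is a familiar principle; see Li and Zhu \cite{LZ}, and Druet and Hebey \cite{DH} for systems. Here, however, there is no energy bound, and the result of \cite{CMP} indicates that a blow-up profile may itself contain many smaller bubbles. We therefore never decompose a solution into bubbles.

Instead, we write the boundary term of the Pohozaev identity on a sphere as $\frac12\sum_i\int X_iY_i$. The functions $X_i$ and $Y_i$ are obtained by sweeping onto the sphere the parts of $-\Delta u_i$ lying inside and outside it. Up to small errors both are nonnegative, so one component cannot concentrate on both sides of the sphere. This argument requires a sphere which stays away from all smaller concentrations. Conversely, such spheres exist if the concentrations are sparse. An induction on scales proves the two facts together. Selecting good spheres for the Pohozaev identity is also the basis of the Liouville theorems of Quittner and Souplet \cite{QS} for subcritical competitive systems, whose range was recently shown to be sharp by Bian and Yang \cite{BY}.

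The paper is organized as follows. Section 2 contains the basic estimates and the Pohozaev inequality. In Section 3 we carry out the induction on scales, and in Section 4 we prove Theorem \ref{th2}. Theorem \ref{th1}-(2) is proved in Section 5 by a local deformation argument in the spirit of Byeon and Jeanjean \cite{BJ}. Theorem \ref{th3} is proved in Section 6 by a computation like that of Felli and Schneider \cite{FS}.

We write $B(x,s)$ for an open ball, $B_s=B(0,s)$, and $\Gamma=c_N|x|^{2-N}$ for the fundamental solution of $-\Delta$. The letters $c,C$ denote positive constants depending on $N$, $m$ and the $\la_i$. Subscripts indicate further dependence.

\section{A Pohozaev inequality}

In Sections 2--4, $U\not\equiv0$ is a solution of \eqref{gen}, and $({\bf F})$ holds with $\ka\le\frac12m^{1-q}$. We often use the changes of variables $U\mapsto s^aU(x_0+s\,\cdot)$. They preserve the system, except that they move the singular point to some $p$, which we call the {\it pole}.

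\subsection{Potential estimates}

Put
$$Q_i=\la_i|x-p|^{-2},\qquad V=\ka w^{q-1},\qquad f_i=-\Delta u_i,\qquad\mu=-\Delta w.$$
We also write $\mu(E)=\int_E\mu\,dx$. Condition $({\bf F})$ gives $|\partial_iF|\le Vu_i$. Hence
\begin{equation}\label{basic}
\begin{gathered}
f_i\ge u_i^q+Q_iu_i-Vu_i,\qquad|f_i|\le C\mu,\qquad Vu_i\le C\ka\mu,\\
cw^q\le\mu\le C\big(w^q+|x-p|^{-2}w\big).
\end{gathered}
\end{equation}
Thus $w$ is positive and superharmonic off $p$. By \cite{BL} and the Riesz representation, $\mu\in L^1_{loc}(\RN)$ and $w=\Gamma*\mu+c_1\Gamma(\cdot-p)+c_2$ with $c_1,c_2\ge0$. Both constants vanish, because $\Gamma*w^q$ is finite almost everywhere.

The function $u_i-\Gamma*f_i$ is harmonic off $p$ and is bounded by $Cw$. The means of $w$ on $\partial B(p,s)$ are $o(s^{2-N})$ as $s\to0$ and $o(1)$ as $s\to\infty$. Therefore $u_i=\Gamma*f_i$. In particular, the equations hold across $p$ in the sense of distributions.

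Let $h(x,s)$ be the mean of $w$ on $\partial B(x,s)$, and define
$$\e(x,s)=s^ah(x,s),\qquad L(\e)=\begin{cases}1,&N=3,\\ \log(2+1/\e),&N=4.\end{cases}$$
The quantity $\e(x,s)$ is invariant under our changes of variables.

\begin{lemma}\label{l21}
Let $x\in\RN$, $s>0$ and $\e=\e(x,s)$.
\begin{itemize}
\item[(i)] We have $h(x,s)=c_N\int\max\{s,|y-x|\}^{2-N}\mu(y)\,dy$. In particular, $h$ is nonincreasing and $s^{N-2}h$ is nondecreasing in $s$. Moreover,
$$\mu(B(x,s))\le Cs^{N-2}h(x,s),\qquad w\ge c\,h(x,s)\ \hbox{ in }\overline{B(x,s)},$$
and $h(y,s)\le Ch(x,s)$ if $|y-x|\le4s$.
\item[(ii)] $\e\le C$.
\item[(iii)] $\displaystyle s^{2-N}\int_{|y-x|<s}V\,dy+s^{N-2}\int_{|y-x|>s}\frac{V\,dy}{|y-x|^{2N-4}}\le C\ka\e^2L(\e)$.
\item[(iv)] If $\rho\le d$ and $\e(x,t)\le\Theta(t/d)^{1/4}$ for $\rho\le t\le d$, then
$$\int V\max\{\rho,|y-x|\}^{2-N}\min\Big\{1,\frac{d}{|y-x|}\Big\}^{N-2}dy\le C\ka(1+\Theta).$$
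\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Newton's formula and its immediate consequences. For (ii) and (iii) take $x=0$ and $s=1$. Then $c\e^q\le\mu(B_1)\le C\e$, which is (ii).

In $B_1$ we have $w\le C\e+\Gamma*(\mu\one_{B_2})$. Hence
$$|\{w>t\}\cap B_1|\le C(\e/t)^{N/(N-2)},\qquad\int_{B_1}w^q\le C\e.$$
Use the first bound where $w\le1/\e$ and the second where $w>1/\e$. This gives $\int_{B_1}w^{q-1}\le C\e^2L(\e)$. The Kelvin transform $w^*(y)=|y|^{2-N}w(y/|y|^2)$ is also a Newton potential. It satisfies $-\Delta w^*\ge c(w^*)^q$ and has the same mean on $\partial B_1$. So the same estimate holds for
$$\int_{B_1}(w^*)^{q-1}=\int_{|y|>1}w^{q-1}|y|^{4-2N}.$$
This proves (iii). Part (iv) follows by summing (iii) over the dyadic radii between $\rho$ and $d$, since $\e^2L(\e)\le C\e$.
\end{proof}

\subsection{Regular spheres}

\begin{definition}\rm
A sphere $\partial B(x,t)$ with $t\le|x-p|/2$ is {\it $K$-regular} if
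$$\mu(B(y,\rho))\le K\,h(x,t)\,t^{N-2}(\rho/t)^{N-\frac12}\quad\hbox{for all }y\in\partial B(x,t),\ 0<\rho\le t.$$
\end{definition}

This notion is invariant under our changes of variables. In the rest of this section $B=B_1$, $S=\partial B$, $|p|\ge2$ and $\e=h(0,1)$. For $D=B$ or $D=\RN\setminus\overline B$, we use the following notation: $\cG_D$ is the Green operator, $\cH_D$ is the harmonic extension from $S$ (decaying at infinity in the second case), and $\partial_D$ is the normal derivative on $S$ pointing into $D$. Put
$$P(y,x)=\frac{|1-|x|^2|}{|S|\,|x-y|^N},\qquad\varpi(x)=\int_SP(y,x)\,dy=\min\{1,|x|^{2-N}\}.$$
Note that $P(y,x)\ge c\varpi(x)$ if ${\rm dist}(x,S)\ge1/2$. For $y\in S$ define
$$X_i(y)=\int_BP(y,x)f_i(x)\,dx,\qquad Y_i(y)=\int_{\RN\setminus B}P(y,x)f_i(x)\,dx.$$
These are the functions $\partial_D(u_i-\cH_Du_i)$ for the two choices of $D$. The function $Y_i$ is obtained from the Kelvin transform $u_i^*$ as $X_i$ is from $u_i$. With $\mathcal D=(a^2-\Delta_S)^{1/2}$, expansion in spherical harmonics gives
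\begin{equation}\label{XY}
X_i=\mathcal Du_i-(\partial_ru_i+au_i),\qquad Y_i=\mathcal Du_i+(\partial_ru_i+au_i).
\end{equation}

\begin{lemma}\label{l22}
Let $G=F(U)+\sum_i\big(\frac1{2^*}u_i^{2^*}+\frac12Q_iu_i^2\big)$ and $\omega_i=Q_i+\frac12x\cdot\nabla Q_i$. Then $\omega_i\ge c|p|^{-2}$ in $B$, and
\begin{equation}\label{poh}
\frac12\sum_i\int_SX_iY_i+\sum_i\int_B\omega_iu_i^2=\int_SG.
\end{equation}
\end{lemma}

\begin{proof}
We have $\omega_i=\la_i\,p\cdot(p-x)|x-p|^{-4}$, which gives the lower bound. Integration by parts and \eqref{XY} give
$$\int_B(-\Delta u_i)(x\cdot\nabla u_i+au_i)=\frac12\int_S\Big(|\nabla_Su_i|^2+a^2u_i^2-(\partial_ru_i+au_i)^2\Big)=\frac12\int_SX_iY_i.$$
By the equations and homogeneity, the sum of the left-hand sides equals $\int_SG-\sum_i\int_B\omega_iu_i^2$.
\end{proof}

Now assume that $S$ is $K$-regular. Then $\int|x-y|^{1-N}\mu(x)\,dx\le C_K\e$ for $y\in S$. So we can fix $C_K$ such that
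\begin{equation}\label{A}
2w,\ |X_i|,\ |Y_i|\ \le\ A:=C_K\e\qquad\hbox{on }S.
\end{equation}
The sources $f_i$ change sign, and their negative parts may be concentrated where $u_i$ is very large. The next lemma removes this difficulty by truncation.

\begin{lemma}\label{l23}
Fix $i$ and $D$. Let $\psi\ge0$ be bounded with compact support, and put
$$\Psi=\Gamma*\psi,\qquad\Phi=A\varpi+\Psi,\qquad\zeta=\min\{u_i,\Phi\}-\cH_Du_i+\cG_D(V\Phi).$$
Then $\zeta\ge0$ in $D$, and
\begin{equation}\label{zeta}
-\Delta\zeta\ge Q_iu_i\one_{\{u_i<\Phi\}}+\psi\one_{\{u_i\ge\Phi\}}\quad\hbox{in }D.
\end{equation}
According to the choice of $D$, $X_i$ or $Y_i$ equals $\partial_D\zeta-\eta$, where $\partial_D\zeta\ge0$, $\eta\ge0$ and
\begin{equation}\label{eta}
\int_S\eta=\int_DV\Phi\varpi\le C\ka A\e^2L(\e)+\int_DV\Psi\varpi.
\end{equation}
Suppose further that $u_i\ge A$ and $\Phi\ge A$ on a compact set $E\subset D\setminus\{p\}$ which lies in a closed ball of radius $\rho$ and satisfies ${\rm dist}(E,S)\ge1/2$. Then
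\begin{equation}\label{low}
\partial_D\zeta\ge cA\rho^{-2}\int_E\varpi.
\end{equation}
\end{lemma}

\begin{proof}
Kato's inequality and \eqref{basic} give \eqref{zeta}. Since $u_i<\Phi$ near $S$, we have $\zeta=0$ on $S$. Also $\zeta\ge-\cH_Du_i$, which tends to zero at infinity when $D$ is unbounded. So $\zeta\ge0$ by the maximum principle.

Differentiating at $S$ gives the formula for $X_i$ or $Y_i$, with $\eta=\int_DP(\cdot,x)V\Phi\,dx$. Then \eqref{eta} follows from Lemma \ref{l21}-(iii).

Finally, $\cH_Du_i\le A/2$, so $\zeta\ge A/2$ on $E$. For small $c$, the potential $\cG_D(cA\rho^{-2}\one_E)$ is at most $A/2$ and is harmonic off $E$. Hence it lies below $\zeta$. Comparing normal derivatives gives \eqref{low}.
\end{proof}

\begin{lemma}\label{l24}
Let $S$ be $K$-regular and $\cR=\ka\e^2L(\e)+\e^{q-1}+|p|^{-2}$.
\begin{itemize}
\item[(i)] $|p|^{-2}\int_Bw^2\le C_K\e^2\cR$.
\item[(ii)] Suppose that $u_i\ge A$ on a compact subset of $\overline B_{1/2}$ of measure at least $\sigma$, and that $\ka\le c_{K,\sigma}$. Then $\int_Su_i\ge c_{K,\sigma}\e$. If $Y_i\ge b-\eta$ on $S$, where $b\ge0$ is a constant and $\eta\ge0$, then
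$$b\le C_{K,\sigma}\Big(\e\cR+\int_S\eta\Big).$$
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{l23} with $\psi=0$ gives $\int_S(X_j^-+Y_j^-)\le C\ka A\e^2L(\e)$ for all $j$. By \eqref{A}, $X_jY_j\ge X_j^+Y_j^+-A(X_j^-+Y_j^-)$. So \eqref{poh} yields
\begin{equation}\label{plus}
\sum_j\int_SX_j^+Y_j^++|p|^{-2}\int_Bw^2\le C_K\e^2\cR,
\end{equation}
which contains (i).

In case (ii), \eqref{low} gives $X_i\ge b_1-\eta_1$ with $b_1=c\sigma A$ and $\int_S\eta_1\le C\ka A$. By \eqref{XY}, $2a\int_Su_i=\int_S(X_i+Y_i)$, and the first assertion follows. For the second, insert
$$X_i^+Y_i^+\ge b_1b-b_1\eta-b\eta_1$$
into \eqref{plus}, and absorb the last term using the smallness of $\ka$.
\end{proof}

\section{Existence of regular spheres: An induction on scales}

A ball $B(x,s)$ is {\it admissible} if $s\le|x-p|/100$. It is {\it $K$-good} if $\partial B(x,t)$ is $K$-regular for some $t\in[s,2s]$. The purpose of this section is to prove the following result.

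\begin{proposition}\label{p31}
There exist $K,\ka_1>0$ such that, if $\ka\le\ka_1$, every admissible ball is $K$-good for every solution.
\end{proposition}

\subsection{Limits as the coupling tends to zero}

\begin{lemma}\label{l31}
Let $U_n$ be solutions with $\ka_n\to0$ and with poles $p_n\to p\in\RN\cup\{\infty\}$, $|p_n|\ge100$. Put $h_n=h_n(0,1)$. Assume that for each $y\ne p$ and each sufficiently small $s$, the ball $B(y,s)$ is $K$-good for $U_n$ when $n$ is large. Then, along a subsequence, $w_n/h_n$ converges in $L^1_{loc}$ to a superharmonic function $w_\infty$, and there are points $\xi_1,\dots,\xi_m$ with
$$w_\infty(y)\le C_0\Big(1+\sum_i|y-\xi_i|^{2-N}\Big)\quad\hbox{in }B_4.$$
If $p\ne\infty$, then $w_\infty\le C_0$ in $B_4$. The constant $C_0$ does not depend on $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{l21} and \eqref{basic}, we may assume that $h_n^{q-1}\to\tau\ge0$, and that $u_{i,n}/h_n\to z_i$ in $L^1_{loc}$ and almost everywhere. Since $Vu_i\le C\ka\mu$, Fatou's lemma shows that $z_i\ge0$ is superharmonic and
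\begin{equation}\label{super}
-\Delta z_i\ge\tau z_i^q+Q_iz_i\quad\hbox{in }\RN,
\end{equation}
where $Q_i=0$ if $p=\infty$. At this stage $z_i$ may be unbounded and the inequality may be strict.

Fix $y\ne p$ and a small $s$. Take $K$-regular spheres $\partial B(y,t_n)$ with $t_n\to t\in[s,2s]$, along a subsequence. In Steps 1--3 we rescale these spheres to $S$ and keep the same notation. This only multiplies $\tau$ by a positive constant and moves the pole. In particular $Q_i\le1$ in $B$.

\step{Step 1.} We pass to the limit in \eqref{poh}.

Regularity of $S$ and the formula $u_i=\Gamma*f_i$ show that the traces of $u_{i,n}/h_n$ are bounded in $C^{1,1/2}(S)$. So we may assume that they converge in $C^1(S)$ to some $g_i\in C^{1,1/2}(S)$. Passing to the limit in Green's formula gives
$$z_i=\cH_Bg_i+\cG_B(-\Delta z_i),\qquad z_i^*=\cH_Bg_i+\cG_B(-\Delta z_i^*)\quad\hbox{in }B.$$
For $y'\in S$, the kernel $P(y',\cdot)$ is continuous on $\overline B\setminus\{y'\}$ and vanishes on $S\setminus\{y'\}$. By regularity, the ball $B(y',\rho)$ contributes $O(\rho^{1/2})$ to $X_{i,n}(y')/h_n$ and $Y_{i,n}(y')/h_n$, uniformly in $n$. Hence these functions converge boundedly on $S$ to
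$$X_i=\int_BP\,d(-\Delta z_i),\qquad Y_i=\int_BP\,d(-\Delta z_i^*),$$
and $X_i+Y_i=2\mathcal Dg_i$. By Fatou's lemma,
\begin{equation}\label{limpoh}
\sum_i\Big(\frac12\int_SX_iY_i+\int_B\omega_iz_i^2\Big)\le\sum_i\int_S\Big(\frac\tau{2^*}g_i^{2^*}+\frac12Q_ig_i^2\Big),
\end{equation}
where $\omega_i=0$ if $p=\infty$.

\step{Step 2.} We drop the index $i$ and claim that the problem
\begin{equation}\label{min}
-\Delta\uz=\tau\uz^q+Q\uz\ \hbox{ in }B,\qquad\uz=g\ \hbox{ on }S
\end{equation}
has a solution $\uz\in C^1(\overline B)$ with $0\le\uz\le\min\{z,z^*\}$.

For $x\in B$ we have
$$|x-p|^2-|x|^4\Big|\frac x{|x|^2}-p\Big|^2|x|^{-2}=(1-|x|^2)(|p|^2-1)>0.$$
Since $|x|\le1$, it follows that $|x|^{-4}Q(x/|x|^2)\ge Q(x)$ in $B$. So $z^*$, like $z$, satisfies \eqref{super} in $B$. If $\tau=0$ or $g\equiv0$, the claim follows at once by monotone iteration from $0$.

Otherwise we use a concave change of unknown, as in \cite{BCMR}. For large $T$ let
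$$\chi(s)=s\big(1+(s/T)^{q-1}\big)^{-1/(q-1)},\qquad\tau_T=\tau-T^{1-q}>0.$$
The function $\chi$ is bounded, increasing and concave. It satisfies $\chi'(s)s^q=\chi^q$ and $\chi'(s)s=\chi-T^{1-q}\chi^q$. Therefore $\chi(z)$ is a bounded supersolution of \eqref{min} with $\tau_T$ and $\chi(g)$ in place of $\tau$ and $g$. Monotone iteration from $0$ gives a bounded solution $z_T$ of that problem. It increases with $T$, and $z_T\le\min\{z,z^*\}$.

For $T'>T$, the positive function $z_{T'}-z_T$ is a supersolution of $-\Delta-q\tau_Tz_T^{q-1}$. Hence
$$q\tau_T\int_Bz_T^{q-1}\varphi^2\le\int_B|\nabla\varphi|^2\qquad\hbox{for all }\varphi\in H^1_0(B).$$
As in \cite{CR2}, take $\varphi=(z_T-\max g)^+$. The right-hand side then equals $\int_B(\tau_Tz_T^q+Qz_T)\varphi$. Since $q>1$, this bounds $z_T$ in $L^{2^*}(B)$ uniformly in $T$. So $\uz=\lim z_T$ is an $H^1$ solution of \eqref{min}. It is bounded by \cite{BK}, and hence belongs to $C^1(\overline B)$.

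\step{Step 3.} We claim that for each $i$, either $z_i=\uz_i$ in $B$ or $z_i^*=\uz_i$ in $B$. If $p\ne\infty$, the first alternative holds.

Let $\uX_i=\int_BP\,(\tau\uz_i^q+Q_i\uz_i)$. The proof of Lemma \ref{l22} gives
$$\frac12\int_S\uX_i(2\mathcal Dg_i-\uX_i)+\int_B\omega_i\uz_i^2=\int_S\Big(\frac\tau{2^*}g_i^{2^*}+\frac12Q_ig_i^2\Big).$$
Subtract these identities from \eqref{limpoh} and use $2\mathcal Dg_i=X_i+Y_i$. We obtain
\begin{equation}\label{factor}
\sum_i\Big(\frac12\int_S(X_i-\uX_i)(Y_i-\uX_i)+\int_B\omega_i(z_i^2-\uz_i^2)\Big)\le0.
\end{equation}
By Step 2, both $-\Delta(z_i-\uz_i)$ and $-\Delta(z_i^*-\uz_i)$ are nonnegative measures in $B$. Thus $X_i-\uX_i$ is positive everywhere on $S$ unless $z_i=\uz_i$. Likewise $Y_i-\uX_i$ is positive everywhere unless $z_i^*=\uz_i$. All the terms in \eqref{factor} are nonnegative, so they vanish, and the claim follows.

\step{Step 4.} We return to the original variables and identify $z_i$.

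Suppose that $p\ne\infty$. By Step 3, $z_i$ is a classical solution of $-\Delta z=\tau z^q+Q_iz$ in $\RN\setminus\{p\}$. If $\tau=0$, Harnack's inequality gives $\sup_{B_4}z_i\le C\inf_{B_4}z_i$. If $\tau>0$, then $z_i$ is radial about $p$ by (B). Being superharmonic and nonnegative, it is nonincreasing in $|x-p|$, while $|x-p|^{N-2}z_i$ is nondecreasing. So the same inequality holds.

Suppose that $p=\infty$. Either $z_i$ is a classical solution of $-\Delta z=\tau z^q$ in $\RN$, or it fails to be one near some point $y$. In the latter case, the second alternative of Step 3 holds for arbitrarily small balls centered at $y$. Then the Kelvin transform of $z_i$ about $y$ is a classical entire solution. By (A), or by Liouville's theorem if $\tau=0$, $z_i$ is in all cases either a constant or of the form $c(\ell^2+|x-\xi_i|^2)^{-a}$ with $\ell\ge0$.

Since the mean of $w_\infty=\sum z_i$ on $\partial B_1$ equals $1$, the stated bounds follow.
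\end{proof}

By Lemma \ref{l21}-(i), the functions $h_n(y,\rho)/h_n$ are equicontinuous on compact sets. So, in the setting of Lemma \ref{l31},
\begin{equation}\label{means}
\hbox{$h_n(y,\rho)/h_n$ converges locally uniformly to a limit which is at most $w_\infty(y)$.}
\end{equation}

\subsection{Concentration points are sparse}

Fix $\ga=1/100$. Assume that $|p|\ge100$ and $0<\vt_*\le\Theta$. Let $\vt:\overline B_3\to[\vt_*,2\vt_*]$ be continuous, with $h(y,1)<\vt(y)$ for all $y$. We call $y\in\overline B_3$ {\it marked} if
$$h(y,\rho)\ge\vt(y)\rho^{-\ga}\quad\hbox{for some }\rho\in(0,1],$$
and we denote by $\varrho(y)$ the largest such $\rho$. Let $\mathcal O$ be the set of unmarked points of $\overline B_3$.

\begin{lemma}\label{l32}
\begin{itemize}
\item[(i)] $\|\mu\|_{L^8(\mathcal O)}\le C_\Theta\vt_*$.
\item[(ii)] Assume that the balls $B(y,s)$ with $y\in\overline B_3$ and $s\le1/4$ are $K$-good. There exist $C_1,\rho_0,\ka'>0$, depending on $K$ and $\Theta$, with the following property. If $\ka\le\ka'$ and $\rho=2^{-k}\le\rho_0$, then the marked points with $\rho/2<\varrho(y)\le\rho$ are covered by $m$ families of balls of radius $C_1\rho$. Within each family the centers are at least $\rho^{4\ga}$ apart. There are at most $C\rho^{-16\ga}$ balls in all, and each has $\mu$-measure at most $C_K\vt_*\rho^{N-2-\ga}$.
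\end{itemize}
\end{lemma}

We call these the {\it balls of class $\rho$}.

\begin{proof}
(i) We use Hedberg's argument \cite{H}. Let $M$ be the maximal function of $\mu\one_{B_4}$. For $y\in\mathcal O$ and $s\le1$,
$$w(y)=h(y,s)+c\int_0^s\mu(B(y,\rho))\rho^{1-N}d\rho\le2\vt_*s^{-\ga}+Cs^2M(y).$$
Choose $s=(1+M(y)/\vt_*)^{-1/2}$. By \eqref{basic} we get $\mu\le C_\Theta\vt_*(1+M/\vt_*)^{q\ga/2}$ on $\mathcal O$. Since $\mu(B_4)\le C\vt_*$ and $4q\ga<1$, the weak $(1,1)$ inequality gives (i).

(ii) Let $y$ be marked, with $\rho/2<\varrho(y)\le\rho$. Then
\begin{equation}\label{stop}
h(y,s)\le2\vt_*s^{-\ga}\quad\hbox{for }\rho\le s\le1,
\end{equation}
and $w\ge c\vt_*\rho^{-\ga}$ in $B(y,\varrho(y))$. So there are an index $i$ and a compact set $E\subset\overline{B(y,\rho)}$ such that
$$|E|\ge c\rho^N,\qquad u_i\ge c\vt_*\rho^{-\ga}\ \hbox{ on }E.$$
Choose one such $i$ and call it the label of $y$.

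Let $R\ge2$ be a large number depending on $K$, and put $C_1=6R$. Take two such points $y_1,y_2$ with the same label $i$ and with sets $E_1,E_2$. Suppose that their distance $d_0$ satisfies $C_1\rho\le d_0\le1$. We claim that $d_0\ge\rho^{4\ga}$.

Take a $K$-regular sphere $\partial B(y_1,t)$ with $R\rho\le t\le2R\rho$. By \eqref{stop}, we can fix $R$ so large that $u_i\ge C_Kh(y_1,t)$ on $E_1\cup E_2$, where $C_K$ is the constant in \eqref{A}. Rescale the sphere to $S$. Then $u_i\ge A$ on both sets, and
$$E_1\subset\overline B_{1/2},\qquad E_2\subset\overline{B(x_2,\rho')},\qquad\rho'=\frac\rho t\in\Big[\frac1{2R},\frac1R\Big],\qquad d:=|x_2|=\frac{d_0}t\ge3.$$
Apply Lemma \ref{l23} in the exterior of $B$, with $\psi=CA\rho'^{-2}\one_{B(x_2,\rho')}$ and $C$ so large that $\Psi\ge A$ on $E_2$. By \eqref{low},
$$Y_i\ge cA(\rho'/d)^{N-2}-\eta.$$

To estimate $\eta$, note that $\Psi\le CA\rho'^{N-2}\max\{\rho',|x-x_2|\}^{2-N}$. Split space into the points closer to $0$ and those closer to $x_2$. On the first part $|x-x_2|\ge\frac12\max\{d,|x|\}$, and on the second $|x|\ge\frac12\max\{d,|x-x_2|\}$. By \eqref{stop}, Lemma \ref{l21}-(iv) applies at both centers, with constant $2\Theta$. Hence \eqref{eta} gives
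$$\int_S\eta\le C\ka A\big(\e^2L(\e)+(1+\Theta)(\rho'/d)^{N-2}\big).$$
If $\ka'$ is small, Lemma \ref{l24}-(ii) now yields $d^{2-N}\le C_K\cR$. We have $\e\le2\Theta t^{a-\ga}$, and the rescaled pole satisfies $|p|^{-2}\le t^2$. So $\cR\le C_\Theta t^{N-2-3\ga}$. Therefore $d_0^{2-N}\le C_{K,\Theta}\rho^{-3\ga}$, and the claim follows if $\rho_0$ is small.

For each label, take as centers a maximal set of such points with mutual distances at least $C_1\rho$. By the claim these centers are $\rho^{4\ga}$-separated, so there are at most $C\rho^{-4N\ga}$ of them. The bound on the measure follows from \eqref{stop} and Lemma \ref{l21}-(i).
\end{proof}

\subsection{Proof of Proposition \ref{p31}}

Let $\delta=1/(10m)$. Fix $\Theta_0>C_0(1+m\delta^{2-N})$ so large that $h(y,1)<\Theta_0h(0,1)$ always holds for $y\in\overline B_3$. The constant $K$ will be chosen at the end, depending only on $\delta$ and $\Theta_0$. Assume by contradiction that there are solutions $U_n$, with $\ka_n\to0$, each having an admissible ball which is not $K$-good. We call such a ball bad.

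\step{Step 1.} We select a bad ball of almost minimal size, by the doubling argument of \cite{PQS}.

Give $\RN\setminus\{p_n\}$ the complete metric $|dx|/|x-p_n|$, and call $s/|x-p_n|$ the size of $B(x,s)$. There is a bad ball, of size $\varsigma$ say, such that no bad ball of size at most $\varsigma/2$ has its center within distance $n\varsigma$ of the center of this ball. Otherwise we would obtain a sequence of bad balls shrinking to a point different from $p_n$. This is impossible, because near that point $\mu$ is bounded and $w$ is bounded below, so all small spheres are $K$-regular.

Rescale the selected ball to $B_1$, and pass to a subsequence along which the poles converge. For large $n$, the assumptions of Lemma \ref{l31} and of Lemma \ref{l32}-(ii) hold. We take $\vt\equiv\vt_*=\Theta_0h_n$, so that $\vt_*\le\Theta:=C\Theta_0$.

\step{Step 2.} We choose a sphere.

We may take $\rho_0$ dyadic and decrease it, depending on $K$ and $\Theta$ but not on $n$. By \eqref{means} and the choice of $\Theta_0$, for large $n$ every marked point with $\varrho(y)>\rho_0$ lies within distance $\delta$ of some $\xi_i$.

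Enlarge each ball of class $\rho\le\rho_0$ to the radius $\rho^{1/4}\ge2C_1\rho$. The sum of the diameters of the enlarged balls is at most $C\sum_{\rho\le\rho_0}\rho^{1/4-16\ga}<1/2$. The diameters of the balls $B(\xi_i,2\delta)$ add up to $2/5$. So there is $t\in[1,2]$ such that $\partial B_t$ meets none of these balls.

\step{Step 3.} We show that $\partial B_t$ is $K$-regular.

Let $y\in\partial B_t$ and $s\le\delta$. The ball $B(y,s)$ is covered by $\mathcal O$ and by balls of classes $\rho\le\rho_0$ with $\rho^{1/4}\le2s$. By Lemma \ref{l32} and H\"older's inequality,
$$\mu(B(y,s))\le C_\Theta\vt_*s^{7N/8}+C_K\vt_*\sum_{\rho\le\min\{\rho_0,16s^4\}}\rho^{N-2-17\ga}.$$
We have $7N/8\ge N-\frac12$ and $N-2-17\ga>\frac14(N-\frac12)$. So, if $\rho_0$ is small enough,
$$\mu(B(y,s))\le(C_\Theta+1)\vt_*s^{N-\frac12}.$$
For $\delta\le s\le t$ we simply use $\mu(B_4)\le Ch_n$. Since $h_n(0,t)\ge2^{2-N}h_n$, the sphere $\partial B_t$ is $K_0$-regular, where $K_0$ depends on $\delta$ and $\Theta_0$ but not on $K$. With $K=K_0$, this contradicts the fact that $B_1$ is bad. \hfill$\square$

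\section{Proof of Theorem \ref{th2}}

From now on $K$ is the constant of Proposition \ref{p31}, and $\ka\le\ka_1$.

\subsection{The a priori bound}

\begin{proposition}\label{p41}
If $\ka$ is small enough, every solution of \eqref{gen} satisfies $w\le C|x|^{-a}$.
\end{proposition}

\begin{proof}
Fix a large constant $\Theta_1$, and call $y\ne p$ marked if
$$h(y,\rho)\ge\Theta_1|y-p|^{\ga-a}\rho^{-\ga}\quad\hbox{for some }\rho\le|y-p|/50.$$
This condition is invariant under our changes of variables. By Lemma \ref{l21}-(ii) it forces $\rho\le|y-p|/200$. So when $|p|=100$, it agrees on $\overline B_3$ with the definition in Section 3.2, with $\vt(y)=\Theta_1|y-p|^{\ga-a}$. We take $\Theta_1$ so large that, in addition, $\vt>2C_0h(0,1)$ on $\overline B_3$ for every solution.

If a solution has no marked point, Lemma \ref{l32}-(i) gives $w(0)\le C$ whenever $|p|=100$. By scaling, this is the desired bound. So assume by contradiction that there are solutions with $\ka\to0$ which have marked points. We omit the index $n$.

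\step{Step 1.} We find a concentration point surrounded by a bounded field.

Choose a marked point at which $\varrho(y)/|y-p|$ is at least half of its supremum. Move this point to the origin and rescale so that $|p|=100$. Put $\varrho_1=\varrho(0)$. Then $\varrho(y)\le3\varrho_1$ at all marked points of $\overline B_3$. By Lemma \ref{l31} with $p\ne\infty$ and by \eqref{means}, we have $\varrho_1\to0$.

Define $t_1$ by $t_1^{N-2}=\varrho_1^{N-2-\ga}$. Lemma \ref{l21}-(i) gives
\begin{equation}\label{tail}
w(x)\ge c\,(t_1/|x|)^{N-2}\quad\hbox{for }|x|\ge\varrho_1.
\end{equation}
We claim that $h(0,t_1)\le C$, and we use the formula of Lemma \ref{l21}-(i). The sets $\RN\setminus B_3$ and $\mathcal O$ contribute at most $C$. Only classes $\rho\le6\varrho_1$ are needed to cover the marked points. In each class, at most $m$ centers lie within distance $\rho^{4\ga}/2$ of the origin. These balls contribute at most $C\rho^{N-2-\ga}t_1^{2-N}$. The remaining balls of the class contribute at most $C\rho^{-16\ga}\rho^{N-2-\ga}\rho^{-8\ga}$. Summing over the classes proves the claim.

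Take a $K$-regular sphere $\partial B_t$ with $t\in[t_1,2t_1]$, and rescale it to $S$. Then $t\to0$, the pole satisfies $|p|=100/t$, and
\begin{equation}\label{scales}
ct^a\le\e\le Ct^a,\qquad\cR\le C\big(\ka t^{N-2}L(t)+t^2\big).
\end{equation}
By \eqref{tail}, $w\ge c\e|x|^{2-N}$ for $|x|\ge\varrho_1/t$, and $\varrho_1/t\to0$.

\step{Step 2.} The case $N=4$.

Here $\int_Bw^2\ge c\e^2\log(t/\varrho_1)\ge c\e^2\log(1/t)$. Lemma \ref{l24}-(i) and \eqref{scales} give
$$c\log(1/t)\le C\big(\ka\log(1/t)+1\big).$$
This is impossible, since $\ka\to0$ and $t\to0$.

\step{Step 3.} The case $N=3$.

We have $w\ge mA$ on a fixed small annulus in $B_{1/2}$. So Lemma \ref{l24}-(ii) applies to some index $i$, with $\sigma$ fixed. In particular $\int_Su_i\ge c\e$. We show that the Hardy potential acts as a source outside $S$.

Let $B'=B(x_2,1/t)$ with $|x_2|=2/t$. Apply Lemma \ref{l23} in the exterior domain $D$, with $\psi=At^3\one_{B'}$. Then $\Psi\le CA\min\{t,|x|^{-1}\}$ and $\Phi\le CA\varpi$. Hence $\int_S\eta\le C\ka\e t$.

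On $B'$ we have $Q_i\ge ct^2$ and $\psi\ge ct^2\Phi$. So \eqref{zeta} gives $-\Delta\zeta\ge ct^2\min\{u_i,\Phi\}\one_{B'}$ in $D$. Since $P\ge ct$ on $B'$ and $\zeta\ge0$, we obtain
$$\partial_D\zeta\ge ct^3\int_{B'}\min\{u_i,\Phi\}\ge ct^3\int_{B'}\big(\cH_Du_i-\cG_D(V\Phi)\big).$$
On $B'$ we have $\cH_Du_i\ge c\e t$. Since $\e(0,s)\le C(ts)^{1/2}$ for $s\ge1$, Lemma \ref{l21}-(iv) with $\rho=1$ and $d=1/t$ gives
$$t^3\int_{B'}\cG_D(V\Phi)\le\frac1A\int_DV\Phi\Psi\le CAt\int_D\frac V{|x|}\min\Big\{1,\frac1{t|x|}\Big\}\le C\ka\e t.$$
Therefore $Y_i\ge c\e t-\eta$. Lemma \ref{l24}-(ii) and \eqref{scales} now give $ct\le C(\ka t+t^2)$, which is again impossible.
\end{proof}

\subsection{Radial symmetry}

We pass to the cylinder $\R\times\mathbb S^{N-1}$ by setting $\hat u_i(t,\theta)=e^{at}u_i(e^t\theta)$. With $b_i=(a^2-\la_i)^{1/2}\in(0,a)$, system \eqref{gen} becomes
\begin{equation}\label{cyl}
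-\Delta\hat u_i+b_i^2\hat u_i=\hat u_i^q+\partial_iF(\hat U).
\end{equation}
We shall use an elementary fact:
\begin{equation}\label{ric}
Z>0\ \hbox{ and }\ Z''\le b^2Z\ \hbox{ on }\R\quad\Longrightarrow\quad|Z'|\le bZ.
\end{equation}
Indeed, $y=Z'/Z$ satisfies $y'\le b^2-y^2$. If $|y|>b$ at some point, then $y$ blows up at a finite value of $t$.

\begin{lemma}\label{l41}
Let $0<b<a$, and let $Z\ge0$ solve $Z''=b^2Z-Z^q$ on $\R$. If $\sigma\ge N-1$, then the equation $-\varphi''+(b^2+\sigma)\varphi=qZ^{q-1}\varphi$ has no bounded solution $\varphi\not\equiv0$.
\end{lemma}

\begin{proof}
We may assume that $Z>0$. Put $\psi=e^t(aZ+Z')+e^{-t}(aZ-Z')$. Using $a(q-1)=2$, we compute
$$-\psi''+(b^2+N-1-qZ^{q-1})\psi=4(a^2-b^2)Z\cosh t>0.$$
By \eqref{ric}, $\psi\ge2(a-b)Z\cosh t\ge ce^{(1-b)|t|}$. This tends to infinity as $|t|\to\infty$, since $b<a\le1$. If $\varphi\not\equiv0$, we may assume that $\varphi/\psi$ attains a positive maximum. At that point the equation for $\varphi$ contradicts the inequality for $\psi$.
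\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.} Assume by contradiction that there are non-radial solutions $U_n$ with $\ka_n\to0$. By Proposition \ref{p41} and elliptic estimates, the $\hat U_n$ are bounded in $C^{1,1/2}$, uniformly on the cylinder.

For each $n$, the derivative $\phi_n$ of $\hat U_n$ along some rotation field of $\mathbb S^{N-1}$ is bounded and not identically zero. It solves the linearization of \eqref{cyl} and has mean zero on each sphere $\{t\}\times\mathbb S^{N-1}$. Normalize so that $\sup|\phi_n|=1$, and translate in $t$ so that $|\phi_n|\ge1/2$ at some point with $t=0$.

Along a subsequence, $\hat U_n\to(Z_1,\dots,Z_m)$ and $\phi_n\to\phi\not\equiv0$ locally in $C^1$. Each $Z_i$ solves the uncoupled equation, so by (B) it depends only on $t$. By $({\bf F})$,
$$-\Delta\phi_i+b_i^2\phi_i=qZ_i^{q-1}\phi_i.$$
Lemma \ref{l41} shows that the projection of $\phi_i$ onto each nonconstant spherical harmonic vanishes. Since $\phi_i$ has mean zero, we get $\phi\equiv0$, a contradiction. So all solutions are radial when $\ka$ is small.

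By \eqref{basic} and the strong maximum principle, each $u_i$ is either zero or positive. In the second case $\hat u_i''\le(b_i^2+C\ka)\hat u_i$. For small $\ka$, \eqref{ric} gives $|\hat u_i'|<a\hat u_i$. Hence $u_i$ is strictly decreasing in $|x|$. \hfill$\square$

\section{Proof of Theorem \ref{th1}-(2): The case $\min\{\al,\bb\}<2$}

We may assume that $\al<2<\bb$, and we write $\ka=-\nu>0$. We look for a solution in which $u$ is close to a radial solution of the single equation, while $v$ is a small bubble centered near $e_1=(1,0,\dots,0)$. Let $\|u\|^2=\int|\nabla u|^2$ and $\|u\|_i^2=\|u\|^2-\la_i\int u^2/|x|^2$. Define
$$I_i(u)=\frac12\|u\|_i^2-\frac1{2^*}\int u_+^{2^*},\qquad J(u,v)=I_1(u)+I_2(v)+\ka\int u_+^\al v_+^\bb.$$

We work with functions in $D^{1,2}(\RN)$ which are invariant under the Kelvin transform and under the orthogonal maps fixing $e_1$. By symmetric criticality, testing with the negative parts, and elliptic regularity, the critical points of $J$ in this class are finite energy solutions of \eqref{sys}.

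Let $z$ be the unique positive critical point of $I_1$ which is invariant under the Kelvin transform \cite{T}. For $0<\ell\le1/2$, let $W_\ell$ be the bubble in (A) with scale $\ell$ and center $\sqrt{1-\ell^2}\,e_1$. It belongs to our class, and
$$k_\ell:=\int\frac{W_\ell^2}{|x|^2}\le C\ell^{N-2}|\log\ell|.$$
Put $M_1=I_1(z)$, $M_0=\frac1N\|W_\ell\|^2$ and $M=M_0+M_1$. Fix a small $\delta>0$. On the product of the spheres $\|u\|=\|z\|$ and $\|v\|^2=NM_0$, consider the sets
$$\cT_\rho=\Big\{(u,v):\ \|u-z\|+\inf_{0<\ell\le\delta}\|v-W_\ell\|<\rho\Big\},\qquad\rho=\delta,\,2\delta.$$

By \cite{BC}, in $\cT_{2\delta}$ we can write uniquely $v=\sigma W_\ell+\phi$. Here $\ell=\ell(v)\le2\delta$ depends continuously on $v$, $|\sigma-1|+\|\phi\|\le C\delta$, and $\phi$ is orthogonal to $W_\ell$ and $\partial_\ell W_\ell$. By symmetry, $\phi$ is then orthogonal to the whole tangent space of the manifold of bubbles.

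For $\ka\le\delta$, the function $(s,t)\mapsto J(su,tv)$ has a unique maximum point on $[\frac12,2]^2$. This point is nondegenerate and lies within $O(\delta)$ of $(1,1)$. So the maximum value $\cE(u,v)$ is a $C^1$ function on $\cT_{2\delta}$, and $J'(su,tv)\to0$ at the maximum points whenever $\cE'(u,v)\to0$. With $E_i(u)=\max_{s>0}I_i(su)$, we have
\begin{equation}\label{Ebounds}
c\ka\int u_+^\al v_+^\bb\le\cE(u,v)-E_1(u)-E_2(v)\le C\ka\int u_+^\al v_+^\bb.
\end{equation}

\step{Step 1.} For each small $\ka>0$ there is $\ell_1\in(0,\delta)$ such that
\begin{equation}\label{barrier}
\cE(u,v)\ge M+\ell_1^{N-2}\quad\hbox{if }(u,v)\in\cT_{2\delta}\hbox{ and }\ell(v)=\ell_1.
\end{equation}

The function $z$ minimizes $E_1$. By Lemma \ref{l41}, the kernel of $I_1''(z)$ consists of radial functions, so it is spanned by the generator of dilations. That function is odd under the Kelvin transform. Hence $E_1(u)\ge M_1+c\|u-z\|^2$.

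Next, if $\delta$ is small, then
$$\|\phi\|_2^2-q\int W_\ell^{q-1}\phi^2\ge c\|\phi\|^2.$$
Indeed, suppose that this fails for $\ell_n\to0$ and $\|\phi_n\|=1$. Rescale $W_{\ell_n}$ to a fixed bubble $W$, so that the pole tends to infinity, and let $\phi$ be the weak limit of $\phi_n$. The left-hand side equals $\|\phi\|^2-q\int W^{q-1}\phi^2+\|\phi_n-\phi\|_2^2+o(1)$. This is bounded below by a positive constant, by the nondegeneracy of $W$ \cite{BE} and Hardy's inequality.

We also have $|\int W_\ell\phi/|x|^2|\le Ck_\ell^{1/2}\|\phi\|$. So a second order expansion gives $E_2(v)\ge M_0+c\|\phi\|^2-Ck_\ell$.

Suppose now that \eqref{barrier} fails for arbitrarily small $\ell_1=\ell$. By \eqref{Ebounds},
\begin{equation}\label{small}
\|u-z\|^2+\|\phi\|^2+\ka\int u_+^\al v_+^\bb\le C\ell^{N-2}|\log\ell|.
\end{equation}
Consider the ball of radius $\ell|\log\ell|^2$ about the center of $W_\ell$. On this ball $z\ge c$ and $W_\ell\ge c\ell^{-a}|\log\ell|^{-4a}$. By \eqref{small} and Sobolev's inequality, the same bounds, with a smaller $c$, hold for $u$ and $v$ on at least half of the ball. Therefore
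$$\int u_+^\al v_+^\bb\ge c\,\ell^{N-a\bb}|\log\ell|^{-C}=c\,\ell^{a\al}|\log\ell|^{-C}.$$
Since $\al<2$, we have $a\al<N-2$. This contradicts \eqref{small} as $\ell\to0$.

\step{Step 2.} Let $\ka_n\to\ka\in[0,\delta]$, and let $(u_n,v_n)\in\cT_{2\delta}$ satisfy $\cE'(u_n,v_n)\to0$ for the couplings $\ka_n$. We claim that one of the following holds along a subsequence.
\begin{itemize}
\item[(a)] System \eqref{sys} with $\nu=-\ka$ has a finite energy solution with $u\not\equiv0$ and $v$ non-radial.
\item[(b)] $u_n\to z$, $\ell_n:=\ell(v_n)\to0$, $\|v_n-W_{\ell_n}\|\to0$ and $\cE(u_n,v_n)\to M$.
\end{itemize}

Let $(\tilde u_n,\tilde v_n)=(s_nu_n,t_nv_n)$ realize the maximum defining $\cE$. Its weak limit $(u,v)$ is a solution, and $\|u-z\|\le C\delta$. If $\ell_n\to\ell>0$, then $\|v-W_\ell\|\le C\delta$. Since $\|W_\ell-W_\ell(-\,\cdot)\|\ge c$, the function $v$ is not radial, and (a) holds.

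Suppose that $\ell_n\to0$. Then $\|v\|\le C\delta$ and $\|v\|_2^2\le\int v^{2^*}$, so $v=0$. Hence $u=z$. Test the first equation with $\tilde u_n-z$. Since $\int(\tilde u_n)_+^{\al-1}(\tilde v_n)_+^\bb z\to0$, the coupling term has a favorable sign up to $o(1)$. The Brezis--Lieb lemma gives
$$\|\tilde u_n-z\|_1^2\le\int|\tilde u_n-z|^{2^*}+o(1).$$
As $\|\tilde u_n-z\|\le C\delta$, it follows that $\tilde u_n\to z$.

Consequently $\int(\tilde u_n)_+^\al(\tilde v_n)_+^\bb\to0$ and $I_2'(\tilde v_n)\to0$. Rescale $W_{\ell_n}$ to $W$. By (A), the weak limit of $\tilde v_n$ is a bubble close to $W$. By the orthogonality conditions it equals $W$. The same smallness argument shows that the convergence is strong, which proves (b).

\step{Step 3.} We conclude the proof.

For $\ka=0$, alternative (a) is excluded by (B). So there is $\sigma_0>0$ such that $\|\cE'\|\ge\sigma_0$ on $\cT_{2\delta}\setminus\cT_\delta$ for all small $\ka$.

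Consider the path $\ell\mapsto(z,W_\ell)$ for $\ell_2\le\ell\le\delta$. Since $E_2(W_\ell)<M_0$, \eqref{Ebounds} gives $\cE\le M+C\ka$ on the path. For small $\ka$ it also gives $\cE(z,W_\delta)<M$. Fix such a $\ka$ with $C\ka<\sigma_0\delta/2$, and take $\ell_1$ from Step 1. Then choose $\ell_2<\ell_1$ so small that
$$\cE(z,W_{\ell_2})<M':=M+\tfrac12\ell_1^{N-2}.$$

Assume that (a) fails for this $\ka$. By Step 2, $\|\cE'\|$ is bounded away from zero on $\cT_{2\delta}\cap\{\cE\ge M'\}$. Deform the path by a pseudo-gradient flow which is cut off on $\{\cE\le M'\}$. Along a trajectory the energy decreases by at most $C\ka$. Crossing $\cT_{2\delta}\setminus\cT_\delta$ would decrease it by at least $\sigma_0\delta/2$. So the path stays in $\cT_{2\delta}$, and its endpoints do not move.

After a finite time, $\cE<M+\ell_1^{N-2}$ on the whole path. But the path still contains a point with $\ell(v)=\ell_1$, which contradicts \eqref{barrier}. Hence (a) holds. \hfill$\square$

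\section{Proof of Theorem \ref{th3}}

Let $b=(a^2-\la)^{1/2}$, $k=2^*/2\in\{2,3\}$ and $\beta_0=k\nu>-1$. On the cylinder, we look for solutions with $\hat v(t,\theta)=\hat u(t,-\theta)$. We take $\hat u\in H^1$ even in $t$ and invariant under the orthogonal maps fixing $e_1$. The system reduces to the single polynomial equation
$$(-\Delta+b^2)\hat u=\hat u^q+\beta_0\hat u^{k-1}\hat v^k.$$
It has the radial branch $\hat u=(1+\beta_0)^{-1/(q-1)}Z$, where $Z^{q-1}=kb^2\,{\rm sech}^2(bt/a)$.

On functions even in $\theta$, the linearized operator is $-\Delta+b^2-qZ^{q-1}$. It is invertible in our class, by Lemma \ref{l41} and because $Z'$ is odd in $t$. On functions odd in $\theta$, it is
$$-\Delta+b^2-\frac{q-\beta_0}{1+\beta_0}Z^{q-1}.$$
On these functions, the first eigenvalue of $-\Delta+b^2$ with weight $Z^{q-1}$ is $\sigma_*$. It is simple in our class, with eigenfunction $\theta_1\,{\rm sech}^s(bt/a)$. The coefficient $(q-\beta_0)/(1+\beta_0)$ crosses $\sigma_*$ with nonzero derivative at $\nu=\nu_*$. By the Crandall--Rabinowitz theorem \cite{CR1}, a branch of non-radial solutions bifurcates there.

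Near the bifurcation point, $\hat u$ solves $(-\Delta+b^2-\mathcal V)\hat u=0$, where $\mathcal V=\hat u^{q-1}+\beta_0\hat u^{k-2}\hat v^k$ is close to $Z^{q-1}$ in $L^{N/2}$. Zero is the lowest eigenvalue of $-\Delta+b^2-Z^{q-1}$, and it is simple and isolated. Hence $\hat u$ is a first eigenfunction of the perturbed operator. Being close to a positive function, it is positive, and so is $\hat v$.

Finally, $s>a+1$, and $s\to a+1$ as $\la\to0$. Since $q=(a+2)/a$, we get $\sigma_*>q$ and $\sigma_*\to q$. These are the assertions on $\nu_*$. \hfill$\square$

\begin{thebibliography}{99}
\small
\bibitem{BC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, {\it Comm. Pure Appl. Math.} 41 (1988), 253--294.
\bibitem{BY} F. Bian, H. Yang, On the sharpness of a Liouville exponent in a competitive elliptic Schr\"odinger system, arXiv:2611.11198.
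\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, {\it J. Funct. Anal.} 100 (1991), 18--24.
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, {\it Adv. Differential Equations} 1 (1996), 73--90.
\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, {\it J. Math. Pures Appl.} 58 (1979), 137--151.
\bibitem{BL} H. Brezis, P.-L. Lions, A note on isolated singularities for linear elliptic equations, {\it Adv. Math. Suppl. Stud.} 7A (1981), 263--266.
\bibitem{BJ} J. Byeon, L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity, {\it Arch. Ration. Mech. Anal.} 185 (2007), 185--200.
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, {\it Comm. Pure Appl. Math.} 42 (1989), 271--297.
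\bibitem{CMP} H. Chen, M. Medina, A. Pistoia, Segregated solutions for a critical elliptic system with a small interspecies repulsive force, {\it J. Funct. Anal.} 284 (2023).
\bibitem{CL} Z. Chen, C.-S. Lin, Removable singularity of positive solutions for a critical elliptic system with isolated singularity, {\it Math. Ann.} 363 (2015), 501--523.
\bibitem{CYY} Z. Chen, H. Yang, J. Yu, Qualitative analysis of positive singular solutions for a critical elliptic system in a punctured ball, arXiv:2606.26517.
\bibitem{CZ} Z. Chen, W. Zou, Existence and symmetry of positive ground states for a doubly critical Schr\"odinger system, {\it Trans. Amer. Math. Soc.} 367 (2015), 3599--3646; arXiv:1211.1514.
\bibitem{CP} M. Clapp, A. Pistoia, Existence and phase separation of entire solutions to a pure critical competitive elliptic system, {\it Calc. Var. Partial Differential Equations} 57 (2018).
\bibitem{CR1} M. Crandall, P. Rabinowitz, Bifurcation from simple eigenvalues, {\it J. Funct. Anal.} 8 (1971), 321--340.
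\bibitem{CR2} M. Crandall, P. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, {\it Arch. Ration. Mech. Anal.} 58 (1975), 207--218.
\bibitem{DH} O. Druet, E. Hebey, Stability for strongly coupled critical elliptic systems in a fully inhomogeneous medium, {\it Anal. PDE} 2 (2009), 305--359.
\bibitem{ELS} F. Esposito, R. L\'opez-Soriano, B. Sciunzi, Classification of solutions to Hardy--Sobolev doubly critical systems, arXiv:2304.11066.
\bibitem{FS} V. Felli, M. Schneider, Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type, {\it J. Differential Equations} 191 (2003), 121--142.
\bibitem{GGT} F. Gladiali, M. Grossi, C. Troestler, Entire radial and nonradial solutions for systems with critical growth, {\it Calc. Var. Partial Differential Equations} 57 (2018).
\bibitem{GLW} Y. Guo, B. Li, J. Wei, Entire nonradial solutions for non-cooperative coupled elliptic system with critical exponents in $\R^3$, {\it J. Differential Equations} 256 (2014), 3463--3495.
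\bibitem{H} L. I. Hedberg, On certain convolution inequalities, {\it Proc. Amer. Math. Soc.} 36 (1972), 505--510.
\bibitem{JLX} Q. Jin, Y. Y. Li, H. Xu, Symmetry and asymmetry: the method of moving spheres, {\it Adv. Differential Equations} 13 (2008), 601--640.
\bibitem{LZ} Y. Y. Li, M. Zhu, Yamabe type equations on three dimensional Riemannian manifolds, {\it Commun. Contemp. Math.} 1 (1999), 1--50.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\it Duke Math. J.} 139 (2007), 555--579.
\bibitem{QS} P. Quittner, Ph. Souplet, Optimal Liouville-type theorems for noncooperative elliptic Schr\"odinger systems and applications, {\it Comm. Math. Phys.} 311 (2012), 1--19.
\bibitem{T} S. Terracini, On positive entire solutions to a class of equations with a singular coefficient and critical exponent, {\it Adv. Differential Equations} 1 (1996), 241--264.
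\end{thebibliography}

\end{document}
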